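\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand*{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand*{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand*{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand*{\dloc}{\operatorname{def}_{\mathrm{loc}}}
\newcommand*{\dweak}{\operatorname{def}_{\mathrm{wloc}}}

\title{Nearly interval colourings of\\ complete multipartite and planar graphs}
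\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{impropriety} of a graph is the least $k$ for which its edges can be coloured with integers so that, at every vertex, the colours are consecutive and none of them occurs more than $k$ times. We prove the conjecture of Casselgren and Petrosyan that all complete multipartite graphs have impropriety at most $2$. We also show that these graphs have proper edge-colourings in which each vertex sees an interval with at most two colours missing. One missing colour suffices if the number of vertices is even, which is best possible, and none is needed if every part has even size. Finally, we show that the largest impropriety of a planar graph of maximum degree $\Delta$ is $\Theta(\Delta/\log\Delta)$, whereas for general graphs it is $\Theta(\Delta)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

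An \emph{interval colouring} of a graph is a proper colouring of its edges with integers in which the colours at every vertex are consecutive. Asratian and Kamalian~\cite{AK} introduced these colourings in 1987 as a model for timetables in which nobody has an idle period. Complete bipartite graphs have interval colourings, but once there are three or more parts the answer depends on the arithmetic of the part sizes, and is known only in special cases. For example, a complete multipartite graph with equal parts is interval colourable exactly when its order is even~\cite{KP}, and Grzesik and Khachatrian~\cite{GK} proved that $K_{1,m,n}$ is interval colourable exactly when $\gcd(m+1,n+1)=1$. Further cases are treated in~\cite{Carr,DMP}.

We study three parameters, all due to Casselgren and Petrosyan~\cite{CP1,CP2}, which measure how much the definition must be relaxed at each vertex before a colouring exists. An edge-colouring with integers is a \emph{$k$-improper interval colouring} if at every vertex the colours form an interval and each of them occurs at most $k$ times. The \emph{impropriety} $\mu(G)$ is the least $k$ for which $G$ has such a colouring. Alternatively, we can keep the colouring proper and allow gaps. Say that an integer is \emph{missing} at a vertex if it does not occur there, but lies between two colours that do. The \emph{local deficiency} $\dloc(G)$ is the least $k$ for which $G$ has a proper edge-colouring with at most $k$ integers missing at each vertex, and the \emph{weak local deficiency} $\dweak(G)$ is the least $k$ for which it has a proper edge-colouring with no $k+1$ consecutive integers missing at any vertex. In terms of timetables, these last two parameters bound the total time for which a participant waits and the length of a single wait, respectively. We always have $\mu(G)-1\leq \dweak(G)\leq\dloc(G)$ (see Observation~\ref{obs:compare}).

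Casselgren and Petrosyan~\cite{CP1} conjectured that $\mu(G)\leq 2$ for every complete multipartite graph $G$, and their results establish this when there are at most four parts. Carr, Cho, Crawford, Ir\v{s}i\v{c}, Pai, and Robinson~\cite{Carr} verified the conjecture for the graphs $K_{s,t,\dots,s,t}$ in which the number of parts is a power of two. Recently, Casselgren and Petrosyan~\cite{CP2} showed that every complete multipartite graph has $\dweak(G)\leq 2$, and that $\dweak(G)\leq 1$ if $G$ is tripartite or has a unique largest part. In Section~\ref{sec:imp} we give a short argument which removes these restrictions and proves the conjecture.

\begin{theorem}\label{thm:imp}
Every complete multipartite graph $G$ satisfies $\dweak(G)\leq 1$, and consequently $\mu(G)\leq 2$.
\end{theorem}

The triangle shows that both bounds are sharp. In the colourings used for Theorem~\ref{thm:imp}, as in those of~\cite{CP2}, the gaps are short, but the number of gaps at a vertex may be comparable to its degree. Our main result, proved in Section~\ref{sec:loc}, is that all but two of the missing colours can be avoided.

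\begin{theorem}\label{thm:loc}
Every complete multipartite graph $G$ satisfies $\dloc(G)\leq 2$. If $G$ has an even number of vertices then $\dloc(G)\leq 1$, and if all of its parts have even size then $G$ is interval colourable.
\end{theorem}

We know of no earlier bound on the local deficiency of these graphs by an absolute constant. The bound for graphs of even order cannot be improved, since $K_{1,2,5}$ is not interval colourable~\cite{GK}.

Lastly, we ask how large the impropriety can be in terms of the maximum degree. Giving all edges the same colour shows that $\mu(G)\leq\Delta(G)$. Casselgren and Petrosyan~\cite{CP1,CP2} constructed graphs with arbitrarily large impropriety and weak local deficiency, and better upper bounds for various classes, including some classes of planar graphs, are given in~\cite{Carr,CP1}. In Section~\ref{sec:planar} we find the correct order of growth, both in general and for graphs on a fixed surface.

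\begin{theorem}\label{thm:planar}
The largest impropriety of a graph with maximum degree at most $\Delta$ is $\Theta(\Delta)$. Among planar graphs, or graphs embeddable in any fixed surface, it is $\Theta(\Delta/\log\Delta)$. The same holds for the weak local deficiency.
\end{theorem}

Throughout, $[a,b]$ denotes the set of integers from $a$ to $b$, which is empty if $b<a$. We assume that every complete multipartite graph has at least two parts.

\section{The impropriety of complete multipartite graphs}\label{sec:imp}

We begin by recording that the impropriety and the weak local deficiency control each other.

\begin{observation}\label{obs:compare}
Every graph $G$ satisfies $\mu(G)-1\leq\dweak(G)\leq 2\mu(G)$.
\end{observation}

\begin{proof}
Let $c$ be a proper edge-colouring with no $k+1$ consecutive integers missing at any vertex, and recolour each edge $e$ with $\floor{c(e)/(k+1)}$. Successive old colours at a vertex differ by at most $k+1$, so the new colours there form an interval. Each new colour arises from $k+1$ old ones, so $\mu(G)\leq k+1$.

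Conversely, take a $k$-improper interval colouring. The edges of colour $i$ form a graph of maximum degree at most $k$, so by Vizing's theorem they can be properly recoloured from the set $[(k+1)i,(k+1)i+k]$. Doing so for every $i$ gives a proper colouring in which successive colours at a vertex differ by at most $2k+1$. Hence $\dweak(G)\leq 2k$.
\end{proof}

To prove Theorem~\ref{thm:imp} we label the vertices and colour each edge with the sum of the labels of its ends. Colourings of this kind are standard (see, for instance,~\cite{ACP}), and the use of one parity for the edges at a largest part, as in the first case below, appears in~\cite{CP2}.

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Let $G$ have $n$ vertices. We will give the vertices distinct integer labels $\ell(v)$ so that, in the neighbourhood of any vertex, successive labels differ by at most $2$. The colouring $c(uv)=\ell(u)+\ell(v)$ is then proper and shows that $\dweak(G)\leq 1$, and the bound on $\mu(G)$ follows from Observation~\ref{obs:compare}.

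Suppose first that some part $P$ has size $p\geq n/2$. Label its vertices $1,3,\dots,2p-1$ and label the others $2,4,\dots,2(n-p)$. The neighbours of a vertex in $P$ carry precisely the even labels. The labels of the neighbours of any other vertex lie in $[1,2p]$ and include all the odd numbers in this range. In both cases the requirement is met.

Now suppose that every part has fewer than $n/2$ vertices, and let $m=\ceil{n/2}$. List the vertices as $v_1,\dots,v_n$, one part after another, and set $\ell(v_j)=2j-1$ for $j\in[1,m]$ and $\ell(v_{m+j})=2j$ for $j\in[1,n-m]$. The labels are $1,\dots,n$. If two vertices have consecutive labels then their indices differ by at least $m-1$, so a part containing both would have at least $m$ vertices, which is impossible. Thus the labels in any neighbourhood are obtained from $[1,n]$ by deleting a set with no two consecutive elements, as required.
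\end{proof}

\section{The local deficiency of complete multipartite graphs}\label{sec:loc}

Our colouring will be obtained from an interval colouring of a bipartite multigraph by moving the ends of some edges while keeping their colours. The following lemma describes one step. It is a simple instance of the method of amalgamation and detachment (see Hilton~\cite{Hil}). Detachment into pairs was also used by Lin~\cite{Lin} for interval colourings of complete graphs.

\begin{lemma}\label{lem:balance}
Let $u$ and $v$ be distinct vertices of a properly edge-coloured multigraph, and let $W$ be a set of other vertices, each of which sends exactly two edges to $\{u,v\}$. Let $S(u)$ and $S(v)$ be the sets of colours on the edges joining $W$ to $u$ and to $v$, and suppose that $S(v)\subseteq S(u)$. Then we can re-choose, for each edge between $W$ and $\{u,v\}$, which of $u$ and $v$ is its end, in such a way that
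\begin{enumerate}[label=(\alph*), font=\textup]
\item each vertex of $W$ sends one edge to $u$ and one edge to $v$;
\item on these edges, each of $u$ and $v$ sees every colour of $S(v)$ and exactly half of the colours of $S(u)\setminus S(v)$, with no colour repeated.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a bipartite multigraph with classes $W$ and $S(u)$ by including an edge from $w$ to $i$ for each edge of colour $i$ between $w$ and $\{u,v\}$. The elements of $W$ and of $S(v)$ have degree $2$, and those of $S(u)\setminus S(v)$ have degree $1$. The components are therefore paths and even cycles, and we can label their edges alternately with $u$ and $v$. Attach each of the original edges to the vertex given by its label. This gives (a). Moreover, each colour of $S(v)$ now appears once at each of $u$ and $v$, and each colour of $S(u)\setminus S(v)$ appears once at exactly one of them. Since $u$ and $v$ both receive $\abs{W}$ edges, the latter colours are shared equally.
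\end{proof}

The plan for a graph $G$ of even order is as follows. We divide the vertices into two halves $X$ and $Y$, splitting each part as evenly as possible. We discard the edges inside $X$ and inside $Y$, and double those between them. The resulting multigraph has an explicit interval colouring. Within each part we then pair vertices of $X$ with vertices of $Y$ that see almost the same colours, and apply Lemma~\ref{lem:balance} to each pair in order to turn double edges into single ones. This leaves one vertex unpaired in each odd part. We pair these vertices with each other. Although two of them may have very different degrees, we can arrange that they see exactly the same colours on their edges to the rest of the graph, and this is all that the lemma requires.

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Suppose first that $G$ has $2N$ vertices. The number of odd parts is then even, so we may list the parts as $V_1,\dots,V_r$ with the odd ones being $V_1,\dots,V_{2m}$, for some $m\geq 0$. Let $h_i=\floor{\abs{V_i}/2}$, and split $V_i$ into sets $X_i$ and $Y_i$ of sizes $a_i$ and $b_i$, where
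\[
(a_i,b_i)=
\begin{cases}
(h_i+1,\,h_i) & \text{if $i\leq 2m$ and $i$ is odd,}\\
(h_i,\,h_i+1) & \text{if $i\leq 2m$ and $i$ is even,}\\
(h_i,\,h_i) & \text{if $i>2m$.}
\end{cases}
\]
Write $A_i=a_1+\dots+a_i$ and $B_i=b_1+\dots+b_i$, so that $A_0=B_0=0$ and $A_r=B_r=N$. Name the vertices so that
\[
X_i=\{x_p : A_{i-1}<p\leq A_i\}\qquad\text{and}\qquad Y_i=\{y_q : B_{i-1}<q\leq B_i\}.
\]
For $x_p\in V_i$ and $y_q\in V_j$ with $i\neq j$, define
\[
t(x_py_q)=
\begin{cases}
q-p & \text{if } i<j,\\
q-p+N & \text{if } i>j.
\end{cases}
\]
Let $M$ be the multigraph on $V(G)$ in which each such pair $x_p,y_q$ is joined by two edges, coloured $2t(x_py_q)-1$ and $2t(x_py_q)$.

The values of $t$ at a vertex $x_p\in V_i$ are the numbers $q'-p$ with $q'\in[B_i+1,B_{i-1}+N]$, and the values at a vertex $y_q\in V_i$ are the numbers $q-p'$ with $p'\in[A_i+1-N,A_{i-1}]$. In both cases each value is taken once. These sets of values are the intervals
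\begin{equation}\label{eq:intervals}
\begin{aligned}
I(x_p)&=[B_i+1-p,\ N+B_{i-1}-p],\\
I(y_q)&=[q-A_{i-1},\ N+q-A_i-1].
\end{aligned}
\end{equation}
In particular, $M$ is properly coloured and the colours at each vertex form an interval.

Next we partition $V(G)$ into pairs. For $i\in[1,r]$ and $s\in[1,h_i]$, call
\[
\{x_{A_i+1-s},\ y_{B_{i-1}+s}\}\subseteq V_i
\]
an \emph{inner pair}. For each odd $i<2m$, the inner pairs leave uncovered the vertex $x_{A_{i-1}+1}$ of $V_i$ and the vertex $y_{B_{i+1}}$ of $V_{i+1}$, and we call these two vertices a \emph{bridging pair}. For a pair $\pi$ of either kind, let $W(\pi)$ be the union of the parts that do not meet $\pi$. For $u\in\pi$, let $S(u)$ be the set of colours on the edges between $u$ and $W(\pi)$. If $\pi$ is an inner pair, then $S(u)$ is simply the set of all colours at $u$.

\begin{claim}\label{cl:pairs}
Let $\pi$ be a pair. If $\pi$ is a bridging pair, or an inner pair in an even part, then its two vertices have the same set $S(\cdot)$ in $M$. If $\pi$ is an inner pair in an odd part, then its two sets are of the form $[\alpha,\beta]$ and $[\alpha-2,\beta]$, where $\beta\geq\alpha-1$.
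\end{claim}

\begin{proof}
For an inner pair in $V_i$, equation~\eqref{eq:intervals} gives
\begin{align*}
I(x_{A_i+1-s})&=[B_i-A_i+s,\ N+B_{i-1}-A_i+s-1],\\
I(y_{B_{i-1}+s})&=[B_{i-1}-A_{i-1}+s,\ N+B_{i-1}-A_i+s-1].
\end{align*}
The right ends agree, and the left ends differ by $\abs{a_i-b_i}$, which is $0$ for an even part and $1$ for an odd part. As each value of $t$ corresponds to two consecutive colours, this proves the claim for inner pairs.

Now let $\pi$ be the bridging pair in $V_i\cup V_{i+1}$. We have $A_{i-1}=B_{i-1}$ and $A_{i+1}=B_{i+1}$. Call these numbers $\sigma$ and $\tau$ respectively, so that $\pi=\{x_{\sigma+1},y_\tau\}$. The values of $t$ between $x_{\sigma+1}$ and $W(\pi)$ are the numbers $q'-\sigma-1$ with $q'\in[\tau+1,\sigma+N]$. Those between $y_\tau$ and $W(\pi)$ are the numbers $\tau-p'$ with $p'\in[\tau+1-N,\sigma]$. Both sets are equal to $[\tau-\sigma,N-1]$.
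\end{proof}

We now go through the pairs in any order, and \emph{balance} each pair $\pi$ by applying Lemma~\ref{lem:balance} to its two vertices with $W=W(\pi)$. The next claim shows that this is always possible, and that no step spoils an earlier one.

\begin{claim}\label{cl:invariant}
The following statements hold at every stage of this process.
\begin{enumerate}[label=(\roman*), font=\textup]
\item The colouring is proper, and every edge joins two different parts.\label{it:proper}
\item If $u$ lies in a bridging pair, or in a pair that has not yet been balanced, then both $S(u)$ and the set of all colours at $u$ are the same as in $M$.\label{it:sets}
\item For every pair $\pi$, each $w\in W(\pi)$ sends exactly two edges to $\pi$. If $\pi$ has been balanced, then $w$ sends one edge to each vertex of $\pi$.\label{it:two}
\end{enumerate}
\end{claim}

\begin{proof}
All three statements hold for $M$. For~\ref{it:two}, this is because every pair consists of one vertex $x_p$ and one vertex $y_q$. Suppose that they hold just before we reach the pair $\pi$. By~\ref{it:proper}--\ref{it:two} and Claim~\ref{cl:pairs}, we may apply Lemma~\ref{lem:balance} to $\pi$. We check the three statements after doing so.

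Only edges between $\pi$ and $W(\pi)$ are moved, and they still run between these two sets, so every edge still joins different parts. The colours at vertices outside $\pi$ do not change. If $\pi$ is an inner pair then all of its edges go to $W(\pi)$, and the lemma ensures that the colouring is proper at its vertices. If $\pi$ is a bridging pair then its two sets $S(\cdot)$ are equal, so each of its vertices keeps the same colours on its edges to $W(\pi)$, and its other edges are untouched. This proves~\ref{it:proper}, and also~\ref{it:sets} for the vertices of $\pi$.

Let $\pi'$ be any other pair and let $u\in\pi'$. The set of all colours at $u$ is unchanged, which settles~\ref{it:sets} if $\pi'$ is an inner pair. If $\pi'$ is a bridging pair then $W(\pi')$ is a union of pairs, so moving the end of an edge from one vertex of $\pi$ to the other does not affect $S(u)$. Hence~\ref{it:sets} holds.

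Statement~\ref{it:two} holds for $\pi$ by the lemma. Consider a pair $\pi'\neq\pi$ and a vertex $w\in W(\pi')$. The edges between $w$ and $\pi'$ can only change if $w\in\pi$, so assume that this is the case. If $\pi'$ is disjoint from $W(\pi)$, then these edges are untouched. If $\pi'\subseteq W(\pi)$, then by the lemma each vertex of $\pi'$ now sends exactly one edge to $w$, as required. In the remaining case, $\pi'$ is a bridging pair and $\pi$ meets one of its two parts. Then $\pi$ is an inner pair contained in that part, which contradicts $w\in W(\pi')$.
\end{proof}

Let $M'$ be the multigraph obtained once every pair has been balanced, and let $u$ and $w$ be vertices in different parts. If $\{u,w\}$ is not a bridging pair, then one of these two vertices lies in $W(\pi)$, where $\pi$ is the pair containing the other. By~\ref{it:two}, they are joined by exactly one edge of $M'$. If $\{u,w\}$ is a bridging pair, then no step adds or removes an edge between $u$ and $w$, so they are still joined by two edges. Deleting one of these two edges for each bridging pair therefore leaves precisely the graph $G$, with a proper edge-colouring.

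It remains to count the missing colours. By~\ref{it:sets}, a vertex in a bridging pair sees an interval in $M'$, and it has lost one edge, so at most one colour is missing there. The colours at a vertex in an inner pair change only when that pair is balanced. If the pair lies in an even part, then by Claim~\ref{cl:pairs} and Lemma~\ref{lem:balance} both of its vertices see an interval. If it lies in an odd part, then its vertices see the sets
\[
\{\alpha-1\}\cup[\alpha,\beta]\qquad\text{and}\qquad\{\alpha-2\}\cup[\alpha,\beta],
\]
so again at most one colour is missing at each. Thus $\dloc(G)\leq 1$. When all parts are even there are no bridging pairs, and we have found an interval colouring.

Finally, suppose that $G$ has an odd number of vertices. Add a vertex to one of its odd parts, colour the resulting graph as above, and delete the new vertex. Each remaining vertex loses at most one colour, so $\dloc(G)\leq 2$.
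\end{proof}

\section{The impropriety of general and planar graphs}\label{sec:planar}

The lower bounds in Theorem~\ref{thm:planar} rest on a principle that goes back to Sevastianov~\cite{S}: if the colours at a vertex $v$ form an interval, then any two of them differ by at most $d(v)-1$, and so colours change slowly along paths through vertices of small degree. This does not require the colouring to be proper. For planar graphs we apply it to a tree with an extra vertex joined to its leaves, a construction that Petrosyan and Khachatrian~\cite{PK} used to obtain graphs with no interval colouring (see also~\cite{CP1}). For general graphs we replace the tree by an expander.

\begin{lemma}\label{lem:lower}
There are bipartite planar graphs with maximum degree at most $\Delta$ and impropriety $\Omega(\Delta/\log\Delta)$, and bipartite graphs with maximum degree at most $\Delta$ and impropriety $\Omega(\Delta)$.
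\end{lemma}

\begin{proof}
We may assume that $\Delta$ is large. Let $h=\floor{\log_2\Delta}$, take a complete binary tree with $2^h$ leaves, and join a new vertex $z$ to all of the leaves. This graph is planar and bipartite. Any two leaves now have degree $2$, and the path between them in the tree has at most $2h-1$ internal vertices, each of degree at most $3$. In a $k$-improper interval colouring, any two colours at $z$ therefore differ by at most $1+2(2h-1)+1=4h$. It follows that $k\geq 2^h/(4h+1)$.

For the second statement, let $m$ be the even element of $\{\Delta-1,\Delta\}$. There is an absolute constant $\eta>0$ and a cubic graph $F$ on $m$ vertices in which every set $U$ of at most $m/2$ vertices has at least $\eta\abs{U}$ neighbours outside $U$ (see~\cite{Bol}). Subdivide each edge of $F$ once, and join a new vertex $z$ to the $m$ original vertices. The resulting graph is bipartite. Let $c$ be a $k$-improper interval colouring of it, and write $f(v)=c(zv)$ for $v\in V(F)$. If $uv\in E(F)$, then $\abs{f(u)-f(v)}\leq 3+1+3=7$.

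Let $f_0$ be an integer median of $f$, and let $U_j=\{v : f(v)>f_0+7j\}$. Then $\abs{U_0}\leq m/2$. For $j\geq 1$, the set $U_{j-1}$ contains $U_j$ and all of its neighbours in $F$, so $\abs{U_{j-1}}\geq(1+\eta)\abs{U_j}$. Fix $J$ with $(1+\eta)^J\geq 2$. Then $\abs{U_J}\leq m/4$, and by symmetry at most $m/4$ vertices have $f(v)<f_0-7J$. At least $m/2$ edges at $z$ therefore have colours in $[f_0-7J,f_0+7J]$, and so $k\geq m/(28J+2)$.
\end{proof}

For the upper bound on surfaces we use the theorem of Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot, and Scott~\cite{BBE} that the graphs embeddable in a fixed surface have Assouad--Nagata dimension at most $2$.

\begin{theorem}[\cite{BBE}]\label{thm:AN}
For every surface $\Sigma$ there is a positive integer $K$ with the following property. If $F$ is a graph embeddable in $\Sigma$ and $\rho>0$, then there are three families of non-empty subsets of $V(F)$, which together cover $V(F)$, such that distinct sets in the same family are at distance greater than $\rho$ in $F$, and any two vertices in the same set are at distance at most $K\rho$ in $F$.
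\end{theorem}

We will place a cone of random height over each set in such a cover of the medial graph. The sum of these cones changes slowly as we go around a vertex, so no colours are skipped, and it has enough independence for the colours at every vertex to be well spread.

\begin{lemma}\label{lem:upper}
Fix a surface $\Sigma$. Every graph $G$ that embeds in $\Sigma$ and has maximum degree at most $\Delta$ satisfies $\mu(G)=O(\Delta/\log\Delta)$.
\end{lemma}

\begin{proof}
Let $K$ be given by Theorem~\ref{thm:AN}, assume that $\Delta$ is large, and set
\[
L=\floor{\frac{\log_5\Delta}{4K+2}}.
\]
Fix an embedding of $G$ in $\Sigma$. Let $F$ be the graph with vertex set $E(G)$ in which two distinct edges are adjacent if they are consecutive in the cyclic order around a common end. This is the simple graph underlying the medial graph of $G$. It embeds in $\Sigma$ and has maximum degree at most $4$. Apply Theorem~\ref{thm:AN} to $F$ with $\rho=2L$, and call the members of the three families \emph{clusters}.

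Say that a cluster $C$ \emph{reaches} $e\in E(G)$ if $\operatorname{dist}_F(e,C)<L$. The edges reached by $C$ lie in a ball of radius $(2K+1)L$ in $F$, so there are at most $5^{(2K+1)L}\leq\sqrt{\Delta}$ of them. If $e$ and $e'$ are equal or adjacent in $F$, then any two clusters that each reach $e$ or $e'$ are at distance less than $2L$, and so belong to different families. Hence there are at most three such clusters.

For each cluster $C$ choose $Z_C\in[1,L]$ uniformly and independently, and define
\[
g(e)=\sum_C\max\{Z_C-\operatorname{dist}_F(e,C),\,0\}\qquad\text{and}\qquad c(e)=\floor{g(e)/3}.
\]
Only clusters that reach $e$ contribute to $g(e)$, so $c(e)\in[0,L]$. If $e$ and $e'$ are adjacent in $F$, then $\abs{g(e)-g(e')}\leq 3$, and thus $\abs{c(e)-c(e')}\leq 1$. The edges at a vertex of $G$ form a connected set in $F$, so their colours form an interval for every outcome of the random choices.

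We now bound the multiplicities. Each edge $e$ lies in some cluster $C$, and once all the other variables are fixed, at most three values of $Z_C$ give $e$ any particular colour. So if $T_{v,i}$ is the number of edges of colour $i$ at a vertex $v$, then $\mathbb{E}[T_{v,i}]\leq 3\Delta/L$. Changing $Z_C$ changes $T_{v,i}$ by at most the number $n_C$ of edges at $v$ that $C$ reaches. Since $n_C\leq\sqrt{\Delta}$ and $\sum_C n_C\leq 3\Delta$, we have $\sum_C n_C^2\leq 3\Delta^{3/2}$. Let $\mathcal{E}_v$ be the event that $T_{v,i}>4\Delta/L$ for some $i$. By McDiarmid's inequality and a union bound,
\[
\mathbb{P}(\mathcal{E}_v)\leq (L+1)\exp\left(-\frac{2(\Delta/L)^2}{3\Delta^{3/2}}\right)=(L+1)\exp\left(-\frac{2\sqrt{\Delta}}{3L^2}\right)\leq\Delta^{-2}.
\]
Each event $\mathcal{E}_v$ is determined by at most $3\Delta$ of the variables $Z_C$, and each variable is involved in at most $2\sqrt{\Delta}$ events. Thus $\mathcal{E}_v$ is mutually independent of all but at most $6\Delta^{3/2}$ of the others. By the Lov\'asz local lemma there is an outcome in which none of these events occurs, and so $\mu(G)\leq 4\Delta/L$.
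\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The statements about impropriety follow from Lemmas~\ref{lem:lower} and~\ref{lem:upper}, the bound $\mu(G)\leq\Delta(G)$, and the fact that planar graphs embed in every surface. Observation~\ref{obs:compare} transfers them to the weak local deficiency.
\end{proof}

\section{Concluding remarks}

We have shown that complete multipartite graphs have impropriety at most $2$, weak local deficiency at most $1$, and local deficiency at most $2$. The first two bounds are sharp, but we do not know whether the third is. Our proof gives $\dloc(G)\leq 1$ when the order is even, and also when there is exactly one odd part, since adding a vertex to that part produces an interval colourable graph. We expect that a second missing colour is never needed.

\begin{conjecture}
Every complete multipartite graph $G$ satisfies $\dloc(G)\leq 1$.
\end{conjecture}

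By Theorem~\ref{thm:loc}, a complete multipartite graph with no interval colouring must have an odd part. The criterion for $K_{1,m,n}$ shows that the parities of the part sizes do not tell the whole story.

\begin{problem}
Determine which complete multipartite graphs with an odd part are interval colourable.
\end{problem}

Finally, the proof of Lemma~\ref{lem:upper} uses the embedding in order to pass to a graph of bounded degree on the same surface. It would be interesting to know whether excluding a minor is enough.

\begin{question}
Fix a graph $H$. Does every $H$-minor-free graph with maximum degree at most $\Delta$ have impropriety $O(\Delta/\log\Delta)$?
\end{question}

\end{document}
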